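\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Assumption}[equation]{Assumption}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\let\epsilon=\varepsilon
\def\B{\mathscr B}
\def\H{\mathscr H}
\def\E{\mathcal E}
\def\Add{\mathscr A}
\def\Rem{\mathscr R}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\v{\mathfrak v}
\DeclareMathOperator{\res}{res}

\title[Semisimplicity of cyclotomic BMW algebras]
{A short proof of the semisimplicity criterion for cyclotomic BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

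\begin{abstract}
In this paper, we give a short proof of Rui and Si's criterion for the
cyclotomic Birman--Murakami--Wenzl algebra $\B_{r,n}$, $r\ge2$, to be
semisimple over an arbitrary field. The step from $\B_{r,n-2}$ to
$\B_{r,n}$ is governed by the residues of an explicit rational function.
No cellular basis, seminormal form or Gram determinant of $\B_{r,n}$ is
needed. The proof also corrects the criterion in one case: $\B_{2,3}$ can
be semisimple when $u_1u_2=1$.
\end{abstract}

\maketitle

\section{Introduction}

The cyclotomic Birman--Murakami--Wenzl (BMW) algebras $\B_{r,n}$ were
introduced by H\"aring-Oldenburg \cite{HO}. For $r\ge2$ and parameters which
are $\mathbf u$-admissible in the sense of Rui and Xu \cite{RX}, the main
theorem of Rui and Si's paper \cite[Theorem~6.8]{RS} lists the parameters for
which $\B_{r,n}$ is semisimple. Their proof passes through filtrations of the
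cell modules, Jucys--Murphy bases, orthogonal bases and a recursion for all
Gram determinants.

A second approach goes back to Wenzl \cite{W} and uses the Jones basic
construction. Goodman and Hauschild Mosley \cite{GH} obtained from it a
sufficient condition for $\B_{r,n}$ to be semisimple. Recently, Goodman and
Wenzl \cite{GW} combined it with cellularity to get necessary and sufficient
conditions for Brauer, BMW and $q$-Brauer algebras in terms of the weights of
the Markov trace. They assume that the loop parameter is invertible, and they
mention the cyclotomic BMW algebras as a possible further application. In
method, \cite{GW} is the work closest to ours.

In this paper, we prove the criterion directly over the given field, with no
restriction on the loop parameter and with no use of traces or cellularity.
Roughly speaking, $\B_{r,n}$ first fails to be semisimple when
$\B_{r,n}E_{n-1}$ contains a non-zero module for the Ariki--Koike algebra.
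This forces two nodes, added in succession to a multipartition of $n-2$, to
have mutually inverse contents. The key observation is that the first of
these contents is then a \emph{simple} root of a polynomial satisfied by
$X_{n-1}$, although the Jucys--Murphy elements need not separate up-down
tableaux. So the obstruction is one residue of a known rational function, and
it is easy to see when it vanishes.

The resulting Theorem~\ref{main} agrees with \cite[Theorem~6.8]{RS} except
when $r=2$, $n=3$ and $u_1u_2=1$. In that case \cite{RS} asserts that the
algebra is never semisimple, whereas it is semisimple for generic $q$ and
$u_1$; see Remark~\ref{exception}. Our theorem settles this case too. We do
not recover the Gram determinants computed in \cite{RS}.

We quote two things: standard facts on Ariki--Koike algebras \cite{A,AK}, and
Wilcox and Yu's realization of $\B_{r,n}$ by tangles \cite{WY}. The latter
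holds for all admissible parameters, and serves only to show that certain
elements are non-zero. The results of Section~3 are known, but we include
their proofs. The generating function used there originates with Nazarov
\cite{N} and Beliakova and Blanchet \cite{BB}; see \cite{AMR,RX,SW} for the
cyclotomic case. The reduction from $n$ to $n-2$ and the role of two added
nodes go back to Doran, Wales and Hanlon \cite{DWH}, and also appear in
\cite{RS}.

The paper is arranged as follows. Section~2 contains the definitions and the
quoted results. In Section~3, we compute $E_kX_k^aE_k$. In Section~4, we
reduce semisimplicity to a question on Young diagrams, which is answered in
Section~5.

\section{Cyclotomic BMW algebras and Ariki--Koike algebras}

Fix a field $F$, an integer $r\ge2$, a sign $\epsilon\in\{1,-1\}$ and non-zero
elements $q,u_1,\dots,u_r$ of $F$ with $\delta=q-q^{-1}\ne0$. All modules are
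left modules. Put
\[
\begin{array}{llll}
\alpha=\epsilon,&\theta_i=1,&
\kappa(y)=(y-\epsilon q^{-1})(y+\epsilon q),&\text{if $r$ is odd,}\\[2pt]
\alpha=\epsilon q^{-\epsilon},&\theta_i=-u_i,&
\kappa(y)=(y-q^{\epsilon})(y+q^{\epsilon}),&\text{if $r$ is even.}
\end{array}
\]
Let $Q$ be the set of roots of $\kappa$. Every $x\in Q$ satisfies
$x^2\in\{q^2,q^{-2}\}$. The following is the \textsf{$\mathbf u$-admissibility}
of \cite{RX,RS}. It is in force in the whole paper.

\begin{Assumption}\label{adm}
We have $\varrho^{-1}=\alpha u_1\cdots u_r$ and
$\omega_a=\sum_{i=1}^r\gamma_iu_i^a$ for $a\in\mathbb Z$, where
\[
\gamma_i=\Big(\theta_i+\frac{u_i-u_i^{-1}}{\alpha\delta}\Big)
\prod_{j\ne i}\frac{u_iu_j-1}{u_i-u_j}
=\frac{\alpha\kappa(u_i)}{\delta u_i}\prod_{j\ne i}\frac{u_iu_j-1}{u_i-u_j}.
\]
\end{Assumption}

Each $\omega_a$ is a Laurent polynomial in the $u_i$ over
$\mathbb Z[q^{\pm1},\delta^{-1}]$, and it is to be read as such when some
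$u_i$ coincide.

\begin{Defn}\cite{HO}\label{def}
The algebra $\B_n=\B_{r,n}$ is the unital $F$-algebra with generators
$T_i^{\pm1},E_i$ $(1\le i<n)$ and $X_j^{\pm1}$ $(1\le j\le n)$, and relations
\begin{enumerate}
\item $T_i-T_i^{-1}=\delta(1-E_i)$, \ $T_iE_i=E_iT_i=\varrho E_i$, \
$E_i^2=\omega_0E_i$;
\item $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for $|i-j|>1$;
\item $E_iE_jE_i=E_i$ and $T_iT_jE_i=E_jE_i=E_jT_iT_j$ for $|i-j|=1$;
\item $X_iX_j=X_jX_i$, \ $X_{i+1}=T_iX_iT_i$, and $T_iX_j=X_jT_i$ for
$j\ne i,i+1$;
\item $X_iX_{i+1}E_i=E_i=E_iX_iX_{i+1}$, and $E_1X_1^aE_1=\omega_aE_1$ for
$a\in\mathbb Z$;
\item $(X_1-u_1)\cdots(X_1-u_r)=0$.
\end{enumerate}
We set $\B_0=F$.
\end{Defn}

This is a standard equivalent form of the presentations in \cite{RS,WY}.
There is an anti-involution $*$ which fixes all generators. The elements
$T_k,E_k,X_k$ commute with the generators of $\B_{k-1}$, and (c) gives
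\begin{equation}\label{slide}
T_i^{\pm1}E_{i+1}=T_{i+1}^{\mp1}E_iE_{i+1},\qquad
E_{i+1}T_i^{\pm1}E_{i+1}=\varrho^{\mp1}E_{i+1}.
\end{equation}

The cyclotomic Kauffman tangle algebra is spanned by the $(n,n)$-tangles in
the solid torus, modulo regular isotopy and the Kauffman, untwisting, free
loop and cyclotomic skein relations. Assumption~\ref{adm} implies the
admissibility condition of Wilcox and Yu \cite[Theorem~4.4]{G}, so their
theorem applies; see also \cite{GH,GRS}.

\begin{Theorem}\cite{WY}\label{tangle}
For $n\ge1$, sending $T_i,E_i,X_1$ to the corresponding elementary tangles
gives an isomorphism from $\B_n$ onto the cyclotomic Kauffman tangle algebra.
Its dimension is $r^n(2n-1)!!$.
\end{Theorem}

Closing the last strand of a tangle respects the skein relations, and it sends
$bE_k$ to $b$ for $b\in\B_k$. Hence
\begin{equation}\label{inj}
\text{the map $\B_k\to\B_{k+1}$, $b\mapsto bE_k$, is injective for $k\ge1$.}
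\end{equation}
In particular, we may regard $\B_k$ as a subalgebra of $\B_{k+1}$. Tangles
will not be used again.

Let $\E_k$ be the ideal of $\B_k$ generated by any one of the $E_i$, with
$\E_0=\E_1=0$. The quotient $\H_k=\B_k/\E_k$ is the \textsf{Ariki--Koike
algebra}. For $k\ge2$, it is generated as an $\H_{k-1}$-bimodule by $T_{k-1}$
and the $X_k^a$ with $a\ge0$ \cite{AK}.

We identify an $r$-multipartition $\lambda$ with its set of nodes. The node
$p=(i,a,b)$ lies in row $a$ and column $b$ of $\lambda^{(i)}$. We put
$\res(p)=b-a$ and call $c(p)=u_iq^{2\res(p)}$ the \textsf{content} of $p$. Let
$\Add(\lambda)$ and $\Rem(\lambda)$ be the sets of addable and removable
nodes. For a standard $\lambda$-tableau $\s$, let $c_\s(j)$ be the content of
the node containing $j$. For $p\in\Add(\lambda)$, let $\s\cup p$ be the
tableau obtained by writing $|\lambda|+1$ in $p$. We write $o(q^2)$ for the
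multiplicative order of $q^2$.

\begin{Theorem}\cite{A,AK}\label{ariki}
The algebra $\H_n$ is semisimple if and only if
\begin{equation}\label{hecke}
o(q^2)>n,\quad\text{and}\quad u_i\ne q^{2d}u_j\ \text{ for $i\ne j$ and $|d|<n$.}
\end{equation}
Suppose that this holds and that $k\le n$. Then a standard tableau $\t$ with
$k$ nodes is determined by $(c_\t(1),\dots,c_\t(k))$. Moreover, $\H_k$ has a
basis of matrix units $e_{\s\t}$, indexed by the pairs of such tableaux of
equal shape, with
\[
X_je_{\s\t}=c_\s(j)e_{\s\t},\qquad e_{\s\t}X_j=c_\t(j)e_{\s\t}.
\]
\end{Theorem}

Write $e_\t=e_{\t\t}$. Assume \eqref{hecke} and let $|\lambda|<n$. By
Theorem~\ref{ariki}, the addable nodes of $\lambda$ have distinct contents.
Also, for a standard $\lambda$-tableau $\s$, the idempotent $e_\s$ is a
polynomial in the $X_j$, and therefore
\begin{equation}\label{branch}
e_\s=\sum_{p\in\Add(\lambda)}e_{\s\cup p}\quad\text{in }\H_{|\lambda|+1}.
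\end{equation}

\begin{Lemma}\label{distinct}
Assume \eqref{hecke}. Let $\lambda\subset\mu$ be multipartitions of $n-2$ and
$n$. Then the nodes in $\Rem(\lambda)\cup(\mu\setminus\lambda)$ have pairwise
distinct contents.
\end{Lemma}

\begin{proof}
The values of $\res$ on $\mu$ differ by less than $n$. By \eqref{hecke}, two
nodes of $\mu$ with equal contents lie on one diagonal of one component. Let
$(i,a,b)$ be the upper one. Then $\mu$ contains $(i,a,b+1)$, $(i,a+1,b)$ and
$(i,a+1,b+1)$. If $(i,a,b)\in\Rem(\lambda)\cup(\mu\setminus\lambda)$, none of
these three nodes is in $\lambda$. This contradicts $|\mu\setminus\lambda|=2$.
\end{proof}

\section{A recursive formula for $E_kX_k^aE_k$}

In this section, rational functions of $y$ are expanded as power series in
$y^{-1}$. Put
\[
R_k=\frac{y}{y-X_k},\quad \bar R_k=\frac{y}{y-X_k^{-1}},\quad
h=\frac{y^2}{y^2-1},\quad \phi(x)=\frac{(y-q^2x)(y-q^{-2}x)}{(y-x)^2},
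\]
and define the following series with coefficients in $\B_{k-1}$:
\[
Z_k=\frac{\kappa(y)}{\varrho\delta(y^2-1)}
\prod_{i=1}^r\frac{y-u_i^{-1}}{y-u_i}
\prod_{j=1}^{k-1}\frac{\phi(X_j^{-1})}{\phi(X_j)},
\qquad W_k=Z_k+h-\frac{\varrho}{\delta}.
\]

\begin{Prop}\label{bubble}\textup{(cf. \cite{BB,RX})}
For $k\ge1$,
\[
E_kR_kE_k=W_kE_k,\qquad
T_k^{-1}R_kE_k=\bar R_k(\varrho+\delta W_k-\delta R_k)E_k .
\]
\end{Prop}

\begin{proof}
For $k=1$, the first formula amounts to $W_1=\sum_i\gamma_iy/(y-u_i)$. It is
enough to check this when $q$ and the $u_i$ are indeterminates. We have
\[
(y^2-1)Z_1=\frac{\alpha\kappa(y)}{\delta}\prod_{i=1}^r\frac{u_iy-1}{y-u_i},
\]
which equals $-1$ at $y=\pm1$ and $-\varrho/\delta$ at $y=0$. So $W_1$ is
regular at $\pm1$ and $\infty$, vanishes at $0$, and has a simple pole with
residue $u_i\gamma_i$ at each $u_i$. This proves the claim.

Now assume the first formula for $k$. We omit the index $k$ and use a prime
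for the index $k+1$. Note that $R'E=\bar RE$. Since $X'T^{-1}=TX$, we have
$(y-X')T^{-1}-T(y-X)=y\delta(E-1)$, that is,
\begin{equation}\label{comm}
T^{-1}R-R'T=\delta R'(E-1)R.
\end{equation}
Multiplying by $E$ on the right gives the second formula
$T^{-1}RE=\bar RDE$, where $D=\varrho+\delta W-\delta R$.

It remains to compute $U=E'R'E'$. Put $G=\varrho E'+\delta U-\delta\bar RE'$.
Then
\begin{equation}\label{three}
E'T^{-1}RTE'=WE',\qquad E'R'TE'=RG,\qquad E(R-1)T=E(\bar R-1)D.
\end{equation}
Indeed, by \eqref{slide} and $*$, the first left-hand side is
$E'ET'R(T')^{-1}EE'=E'EREE'$. The second identity is \eqref{comm} multiplied by
$E'$ on both sides. The third follows from $(R-1)T=y^{-1}RT^{-1}X'$ and
$ERT^{-1}=(T^{-1}RE)^*=E\bar RD$.

Multiply \eqref{comm} on the right by $y^{-1}XT$ to get
\[
T^{-1}RT-R'=\delta\bar RE(R-1)T-\delta(R-1)R'T.
\]
Multiplying this by $E'$ on both sides and using \eqref{three}, we obtain
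\[
WE'-U=\delta\bar R(\bar R-1)DE'-\delta R(R-1)G.
\]
Write $U=\tilde U+(h-\varrho/\delta)E'$. Then $D=\delta(Z+h-R)$ and
$G=\delta\tilde U+\delta(h-\bar R)E'$. The terms without $Z$ or $\tilde U$
cancel, because
\[
\bar R(\bar R-1)(h-R)=-h(R-1)(\bar R-1)=R(R-1)(h-\bar R).
\]
Since $1-\delta^2R(R-1)=\phi(X)$, what is left is
$\phi(X)\tilde U=\phi(X^{-1})ZE'$. Thus $\tilde U=Z'E'$ and $U=W'E'$.
\end{proof}

\begin{Cor}\label{tower}\textup{(cf. \cite{GG,RS})}
For $k\ge1$, we have $\B_{k+1}E_k=\B_kE_k$, $E_k\B_{k+1}=E_k\B_k$ and
$E_k\B_{k+1}E_k\subseteq\B_{k-1}E_k$.
\end{Cor}

\begin{proof}
Use induction on $k$. If $k\ge2$, then $\E_k=\B_{k-1}E_{k-1}\B_{k-1}$ by the
induction hypothesis. So $\B_k$ is generated as a $\B_{k-1}$-bimodule by the
$X_k^a$ with $a\ge0$, together with $T_{k-1}^{-1}$ and $E_{k-1}$ if $k\ge2$. By
Proposition~\ref{bubble} and \eqref{slide}, each such generator $b$ satisfies
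\[
E_kbE_k\in\B_{k-1}E_k,\qquad T_k^{-1}bE_k\in\B_kE_k.
\]
The same then holds for all $b\in\B_k$, since $E_k$ and $T_k$ commute with
$\B_{k-1}$. As $\B_k$, $E_k$ and $T_k^{-1}$ generate $\B_{k+1}$, the space
$\B_kE_k$ is a left ideal of $\B_{k+1}$. This gives the first and third
assertions, and $*$ gives the second.
\end{proof}

\begin{Lemma}\label{product}\textup{(cf. \cite{N,AMR,RX})}
Let $\s$ be a standard $\lambda$-tableau with $|\lambda|=k-1$. The substitution
$X_j\mapsto c_\s(j)$ turns $Z_k$ into
\[
Z_\lambda=\frac{\kappa(y)}{\varrho\delta(y^2-1)}
\prod_{a\in\Add(\lambda)}\frac{y-c(a)^{-1}}{y-c(a)}
\prod_{b\in\Rem(\lambda)}\frac{y-c(b)}{y-c(b)^{-1}} .
\]
\end{Lemma}

\begin{proof}
This is clear for $\lambda=\emptyset$. When a node $p$ of content $c$ is added,
$p$ changes from addable to removable. Further, exactly one of two things
happens: the node to its right becomes addable, or the node above it stops
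being removable. Either node has content $q^2c$. The same holds for the nodes
below and to the left of $p$, with content $q^{-2}c$. So $Z_\lambda$ is
multiplied by $\phi(c^{-1})/\phi(c)$.
\end{proof}

\section{Reduction from $\B_{r,n}$ to $\B_{r,n-2}$}

In this section, $n\ge2$ and $E=E_{n-1}$. Let
\[
V=\{v\in\B_nE\mid \E_nv=0\}.
\]
This is an $\H_n$-module, and it is stable under right multiplication by
$\B_{n-2}$.

\begin{Lemma}\label{radical}
\begin{enumerate}
\item If $\B_n$ is semisimple, so are $\H_n$ and $\B_{n-2}$.
\item If $\H_n$ and $\B_{n-2}$ are semisimple and $V=0$, then $\B_n$ is
semisimple.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The algebra $\H_n$ is a quotient of $\B_n$. If $N$ is a nilpotent ideal of
$\B_{n-2}$, then $(\B_nNE)^m\subseteq\B_nN^mE$ by Corollary~\ref{tower}. Hence
$NE=0$, and $N=0$ by \eqref{inj}.

(b) Let $J$ be the radical of $\B_n$. By Corollary~\ref{tower}, $EJE=KE$, where
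$K$ is the ideal $\{b\in\B_{n-2}\mid bE\in EJE\}$. By induction,
$K^mE\subseteq EJ^mE$. Since $\B_{n-2}$ is semisimple, $K=K^m$ for all $m\ge1$,
and so $EJE=0$. Thus $JE\subseteq V=0$. This shows that the module $\B_nE$ is
semisimple and, after applying $*$, that $\E_nJ=0$.

Now $J\subseteq\E_n$ because $\H_n$ is semisimple, and $\E_n$ is a sum of
quotients of $\B_nE$. So any simple submodule of $J$ embeds in $\B_nE$. Its
image is killed by $\E_n$, and hence lies in $V=0$. Therefore $J=0$.
\end{proof}

\begin{Defn}
A \textsf{balanced triple} of size $n$ is a triple $(\lambda,p,p')$ with
\[
|\lambda|=n-2,\quad p\in\Add(\lambda),\quad p'\in\Add(\lambda\cup p),\quad
c(p)c(p')=1.
\]
It is \textsf{singular} if, in addition, $p'\in\Add(\lambda)$ or $c(p)\in Q$.
\end{Defn}

When $\H_n$ and $\B_{n-2}$ are semisimple, the ideal of $\B_{n-2}$
complementary to $\E_{n-2}$ maps isomorphically onto $\H_{n-2}$. We write
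$f_{\v\s}$ for the element of this ideal which maps to $e_{\v\s}$, and
$f_\s=f_{\s\s}$.

\begin{Prop}\label{key}
Suppose that $\H_n$ and $\B_{n-2}$ are semisimple. Let $(\lambda,p,p')$ be a
balanced triple of size $n$, let $\s$ be a standard $\lambda$-tableau, and let
$\t=\s\cup p$. Then $e_\t\in\H_{n-1}$ lifts to an idempotent $g\in\B_{n-1}$
such that
\begin{enumerate}
\item $\E_{n-1}g=0$;
\item $gE\,\B_n\,gE=F\,gEgE$;
\item $EgE=0$ if and only if $(\lambda,p,p')$ is singular.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $f=f_\s$, $X=X_{n-1}$ and $c=c(p)$. Note that $f$ commutes with $X$ and
$E$. Let
\[
P_+(y)=\prod_{a\in\Add(\lambda)}(y-c(a)),\qquad
P_-(y)=\prod_{b\in\Rem(\lambda)}(y-c(b)^{-1}),\qquad P=P_+P_- .
\]
We claim that $\E_{n-1}fP_-(X)=0$. This is trivial for $n=2$. For $n\ge3$,
Corollary~\ref{tower} shows that the left ideal $\E_{n-1}f$ is generated by the
$E_{n-2}f_{\v\s}$, with $\v$ a standard $\lambda$-tableau. The claim follows
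from
\[
E_{n-2}f_{\v\s}X=E_{n-2}X_{n-2}^{-1}f_{\v\s}=c_\v(n-2)^{-1}E_{n-2}f_{\v\s}.
\]
On the other hand, $fP_+(X)\in\E_{n-1}$ by \eqref{branch}. Hence $fP(X)=0$.

Since $c^{-1}=c(p')$, Lemma~\ref{distinct} for $\mu=\lambda\cup p\cup p'$ gives
\begin{equation}\label{simple}
c^2\ne1,\qquad c\ne c(b)^{\pm1}\quad\text{for all }b\in\Rem(\lambda).
\end{equation}
So $c$ is a simple root of $P$. Write $P=(y-c)P_1$ and define
\[
g=fP_1(X)/P_1(c).
\]
Then $Xg=cg$ and $g^2=g$. By \eqref{branch}, $g$ lifts $e_\t$. As $P_-$ divides
$P_1$, we get (a).

By (a), $\B_{n-1}g$ meets $\E_{n-1}$ trivially, so it embeds in $\H_{n-1}$.
Since $e_\s\H_{n-1}e_\t=Fe_\t$, we have $f\B_{n-1}g=Fg$. Corollary~\ref{tower}
now gives $gE\B_ngE=gE(f\B_{n-1}g)E$, and (b) follows.

For (c), we have
\[
R_{n-1}f=\frac{y}{y-c}\,g+R_{n-1}(f-g).
\]
Since $P_1(X)(f-g)=0$, the last term becomes a polynomial in $y$ when it is
multiplied by $P_1(y)$. So it is a rational function without a pole at $c$.
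By Proposition~\ref{bubble} and Lemma~\ref{product},
$ER_{n-1}fE=(Z_\lambda+h-\varrho/\delta)fE$. As $c^2\ne1$, comparing residues
at $y=c$ yields
\[
c\,EgE=\big(\operatorname{Res}_{y=c}Z_\lambda\big)\,fE .
\]
Here $fE\ne0$ by \eqref{inj}. The denominator $(y^2-1)P(y)$ of $Z_\lambda$ has
a simple zero at $c$. So $EgE=0$ if and only if the numerator vanishes at $c$.
By \eqref{simple}, this means that $c\in Q$, or that $c(a)=c(p')$ for some
$a\in\Add(\lambda)$. In the second case $a\ne p$, so $a$ and $p'$ are addable
nodes of $\lambda\cup p$ with the same content, and $a=p'$. This proves (c).
\end{proof}

\begin{Cor}\label{necessary}
If $\B_n$ is semisimple, then there is no singular triple of size $n$.
\end{Cor}

\begin{proof}
By Lemma~\ref{radical}(a), Proposition~\ref{key} applies. For a singular
triple, $gE$ would generate an ideal of square zero. But $gE\ne0$ by
\eqref{inj}.
\end{proof}

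\begin{Prop}\label{sufficient}
Suppose that $\H_n$ and $\B_{n-2}$ are semisimple and that there is no singular
triple of size $n$. Suppose also that $\B_{n-1}$ has a central idempotent $z$
with $z\E_{n-1}=0$ which kills no simple $\H_n$-module. Then $\B_n$ is
semisimple.
\end{Prop}

Such a $z$ exists whenever $\B_{n-1}$ is semisimple: take the identity of the
ideal complementary to $\E_{n-1}$.

\begin{proof}
By Lemma~\ref{radical}(b), it suffices to show $V=0$. Suppose not. Then
$zV\ne0$. By Corollary~\ref{tower}, there is a non-zero $b\in z\B_{n-1}$ with
$bE\in V$.

The ideal $z\B_{n-1}$ maps isomorphically onto an ideal of $\H_{n-1}$, so it has
a basis of matrix units $\tilde e_{\v\t}$ lifting some of the $e_{\v\t}$. Choose
$\tilde e_{\v\t}$ with non-zero coefficient in $b$. Write $\t=\s\cup p$, where
$\s$ has shape $\lambda$, and put $e=\tilde e_{\t\t}$. By \eqref{branch},
$\tilde e_{\t\v}bf_\s$ is a non-zero multiple of $e$. Hence $eE\in V$, and
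$eE\ne0$ by \eqref{inj}.

On the vector $eE$, the element $X_j$ acts by $c_\t(j)$ for $j<n$, and
\[
X_neE=eX_nE=eX_{n-1}^{-1}E=c(p)^{-1}eE.
\]
Since $V$ is an $\H_n$-module, Theorem~\ref{ariki} gives $c(p)^{-1}=c(p')$ for
some $p'\in\Add(\lambda\cup p)$. So $(\lambda,p,p')$ is balanced. Let $g$ be as
in Proposition~\ref{key}. Then $g-e\in\E_{n-1}$, so $e(g-e)=0=(g-e)g$, and
$e=eg=g$. Thus $gE\in V$ and $EgE=0$. By Proposition~\ref{key}(c), the triple is
singular, a contradiction.
\end{proof}

\section{The semisimplicity criterion for $\B_{r,n}$}

In this section, $n\ge2$. We determine when a singular triple exists, and
deduce the criterion. Consider the following conditions, in which $d$ and $m$
are integers.
\begin{itemize}
\item[(S1)] $u_iu_j\ne q^{2d}$ for $i\ne j$ and $|d|\le n-2$, where $d=0$ is
omitted if $(r,n)=(2,3)$.
\item[(S2)] $u_i^2\ne q^{2d}$ for all $i$ and $|d|\le n-3$.
\item[(S3)] $u_i\ne x^{2m+1}$ for all $i$, all $x\in Q$ and $0\le m\le n-2$.
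\end{itemize}

\begin{Lemma}\label{comb}
There is no singular triple of size $n$ if and only if \textup{(S1)--(S3)}
hold.
\end{Lemma}

\begin{proof}
The only property of $Q$ which we use is that $x^2=q^{\pm2}$ for $x\in Q$. So
we are free to transpose all diagrams and invert $q^2$, keeping $Q$ fixed. We
refer to this as symmetry.

Let $(\lambda,p,p')$ be singular of size $n$, with $p=(i,a,b)$ and
$p'=(j,a',b')$. Put $\mu=\lambda\cup p\cup p'$ and $d=\res(p)+\res(p')$, so that
$u_iu_jq^{2d}=1$. There are three cases.
\begin{itemize}
\item Suppose $i\ne j$. Then $|d|\le(|\mu^{(i)}|-1)+(|\mu^{(j)}|-1)\le n-2$. If
$(r,n)=(2,3)$, the components have sizes $1$ and $2$, and $|d|=1$. So (S1)
fails.
\item Suppose $i=j$ and $p'\in\Add(\lambda)$. Then $p$ and $p'$ lie in different
rows and different columns, so both $a+a'$ and $b+b'$ lie between $3$ and $n$.
Hence $|d|\le n-3$, and (S2) fails.
\item Suppose $p'\notin\Add(\lambda)$. Then $x=c(p)\in Q$, and by symmetry we may
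assume that $p'$ is the right neighbour of $p$. So $x^2=q^{-2}$ and
$u_i=x^{2m+1}$, where $m=b-a\le n-2$. If $m\ge0$, then (S3) fails. If $m<0$, then
$|d|=2|m|-1\le2a-3\le n-3$, because the first $a$ rows of $\mu^{(i)}$ have at
least two nodes each. So (S2) fails.
\end{itemize}

Conversely, suppose that one of the conditions fails. We give
$\mu=\lambda\cup p\cup p'$, $p$ and $p'$ for a singular triple of size $n$.
\begin{itemize}
\item If (S1) fails, we may assume by symmetry that $u_iu_jq^{2d}=1$ with
$0\le d\le n-2$. Take
\[
(\mu^{(i)},\mu^{(j)})=
\begin{cases}
\big((d+1,1^{n-2-d}),(1)\big),&\text{if $d>0$ or $n=2$,}\\
\big((2,1^{n-4}),(1,1)\big),&\text{if $d=0$ and $n\ge4$,}\\
\big((1),(1)\big),&\text{if $d=0$ and $n=3$.}
\end{cases}
\]
In the last case $r\ge3$, and we put one node in a third component. Let $p$ end
the first row of $\mu^{(i)}$, and let $p'$ end the first column of $\mu^{(j)}$.
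\item If (S2) fails, we may assume that $u_i^2q^{2d}=1$ with $0\le d\le n-3$. Let
$p,p'$ be the two removable nodes of $\mu^{(i)}=(d+2,1)$.
\item If (S3) fails, we may assume that $u_i=x^{2m+1}$ with $x^2=q^{-2}$. Let
$p,p'$ be the last two nodes of $\mu^{(i)}=(m+2)$. Their contents are $x$ and
$x^{-1}$.
\end{itemize}
In the last two cases, the remaining nodes of $\mu$ are placed in another
component. This is possible since $r\ge2$.
\end{proof}

\begin{Theorem}\label{main}
Let $r\ge2$ and $n\ge2$, and let the parameters in the field $F$ satisfy
Assumption~\ref{adm}. Then $\B_{r,n}$ is semisimple if and only if Ariki's
condition \eqref{hecke} and the conditions \textup{(S1)--(S3)} hold.
\end{Theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{ariki}, Corollary~\ref{necessary}
and Lemma~\ref{comb}.

For the converse, we use induction on $n$. By \eqref{hecke}, the algebras
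$\H_n$, $\B_0$ and $\B_1=\H_1$ are semisimple. By Lemma~\ref{comb}, there is no
singular triple of size $n$. Unless $(r,n)=(2,3)$ and $u_1u_2=1$, the conditions
for $n$ imply those for every $k$ with $2\le k<n$. Then $\B_{n-2}$ and $\B_{n-1}$
are semisimple, and so is $\B_n$ by Proposition~\ref{sufficient}.

Finally, let $(r,n)=(2,3)$ and $u_1u_2=1$. The element $X_1X_2-1$ is central in
$\B_2$ and kills $\E_2$. By Fitting's lemma, there is a central idempotent
$z\in\B_2$ such that $X_1X_2-1$ is invertible on $z\B_2$ and nilpotent on
$(1-z)\B_2$. Then $z\E_2=0$. Every bipartition of $3$ has a standard tableau
with $1$ and $2$ in the same component, say the $i$-th. So on every simple
$\H_3$-module, $X_1X_2$ has an eigenvalue
$u_i^2q^{\pm2}=u_iu_{3-i}^{-1}q^{\pm2}$. This is not $1$, by \eqref{hecke}.
Hence $z$ kills no simple $\H_3$-module, and Proposition~\ref{sufficient}
applies again.
\end{proof}

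\begin{Remark}
We compare Theorem~\ref{main} with \cite[Theorem~6.8]{RS}. Our $Q$ is the set
$Q_{r,\varrho}$ there. The exclusions $u_iu_j=1$ and $u_i\in Q_{r,\varrho}$ are
the case $d=0$ of (S1) and the case $m=0$ of (S3). The set $S_{r,\varrho}$
consists of the values $\pm q^{\pm(k-3)}$ excluded by (S2) and the values
$x^{2k-3}$, $x\in Q$, excluded by (S3), for $3\le k\le n$. The exclusions
$u_iu_j=q^{\pm(2k-4)}$, $3\le k\le n$, are the rest of (S1). So the two
statements differ only when $(r,n)=(2,3)$ and $u_1u_2=1$.
\end{Remark}

\begin{Remark}\label{exception}
The exception can be checked without Proposition~\ref{key}. Let $r=2$,
$F=\mathbb Q(q,u)$ and $(u_1,u_2)=(u,u^{-1})$. Since $X_1X_2X_3E_2=X_1E_2$, the
central element $X_1X_2X_3$ has only the eigenvalues $u^{\pm1}$ on $\B_3E_2$. On
the simple $\H_3$-modules it acts by scalars of the form $u^{\pm3}q^{2j}$ or
$u^{\pm1}q^{\pm2}$. Hence $V=0$, and $\B_{2,3}$ is semisimple by
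Lemma~\ref{radical}(b).

The argument for $u_iu_j=1$ in \cite[6.5(b)]{RS} relies on
\cite[6.2(c), 6.3(c)]{RS}. These conditions involve a third component, which
does not exist when $r=2$. In the example above $\omega_0=0$, and similar
exceptions for small odd $n$ occur in the criterion for $r=1$ \cite{RS1}.
\end{Remark}

\end{document}
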